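\documentclass[10pt,a4paper,oneside,reqno]{amsart}

\usepackage[totalwidth=14.1cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\AdS}{\mathbb A\mathrm d\mathbb S}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gco}{\Gamma_{\mathrm{co}}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\tU}{\widetilde{\mathcal U}}
\newcommand{\tV}{\widetilde{\mathcal V}}
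\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\TZ}{T^{\mathrm{Zar}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\emph{Step #1}:}\ }

\begin{document}

\title[Character varieties of the Kerckhoff--Storm group]{Character varieties of the Kerckhoff--Storm group\\ through the faces of a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerckhoff and Storm found a path of representations of a right-angled Coxeter group along which a hyperbolic 4-polytope flattens onto the ideal right-angled cuboctahedron. Riolo and Seppi constructed Anti-de Sitter and half-pipe versions of this path. They proved that, in each of the three geometries, the character variety around the path is the union of a curve and a 12-dimensional ball, which cross at the collapse.

We give a short, self-contained proof of their theorem that treats the three geometries at once. The generators are indexed by the vertices and faces of a cube. Away from the ball, each edge of the cube carries a linear relation among four vectors, and adding these relations around a face solves the equations of the representation variety.
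\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic structures that collapse to a lower dimension have been studied since Thurston's notes \cite{Thu}. Danciger \cite{Dan} discovered that in dimension three one can often pass through such a collapse and come out in Anti-de Sitter (AdS) geometry. He defined half-pipe (HP) geometry to describe the moment of the transition.

The basic four-dimensional example is due to Kerckhoff and Storm \cite{KS}. By deleting two opposite walls of the ideal right-angled 24-cell, they obtained a right-angled Coxeter group $\Gamma_{22}$ that is flexible in $\Isom(\Hyp^4)$. Along their deformation the polytope flattens onto the ideal right-angled cuboctahedron, whose reflection group $\Gco$ is a subgroup of $\Gamma_{22}$. Martelli and Riolo \cite{MR} built collapsing cone 4-manifolds from this deformation. Riolo and Seppi found its AdS and HP counterparts \cite{RSa}, and then determined the character varieties of $\Gamma_{22}$ around the three paths \cite{RS}.

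Our purpose is to give a short proof of this last result.

\subsection{The three character varieties}\label{sec:statement}

Throughout the paper, $G$ is one of the groups $\Isom(\Hyp^4)$, $\Isom(\AdS^4)$ and $G_{\HP^4}$. Its subgroup $G^+$ consists of the elements that preserve the orientation and, in the AdS case, also the time-orientation (see Remark \ref{rem:convention}). The \emph{character variety} is the space of conjugacy classes
$$X(\Gamma_{22},G)=\Hom(\Gamma_{22},G)/G^+$$
with the quotient topology. We write $\rho_t$, $t\in I$, for the path of representations of \cite{KS,RSa,RS}, which is recalled in Definition \ref{def:rho}. Here $I=(-1,1)$ in the AdS case and $I=\R$ in the other two. The collapse happens at $t=0$.

\begin{theorem}[{Riolo--Seppi \cite[Theorem 1.1]{RS}}]\label{thm:main}
The point $[\rho_0]$ has an open neighbourhood $\cU=\cV\cup\cH$ in $X(\Gamma_{22},G)$, where $\cV$ and $\cH$ are smooth transverse components that meet only at $[\rho_0]$, and:
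\begin{itemize}
\item $\cV$ is the curve parametrised by $t\mapsto[\rho_t]$, for $t\in I$;
\item $\cH$ is a ball of dimension $12$, which restriction to $\Gco$ identifies with a neighbourhood of the complete structure in the deformation space of the ideal right-angled cuboctahedron.
\end{itemize}
The group $G/G^+$ acts on $\cU$ through an involution, which is the identity on $\cH$ and exchanges $[\rho_t]$ with $[\rho_{-t}]$.
\end{theorem}

The terms have the same meaning as in \cite{RS}. The deformation space of the cuboctahedron is identified locally, through the holonomy, with $\Hom(\Gco,\Isom(\Hyp^3))/\Isom(\Hyp^3)$. Smoothness and transversality concern the preimages $\tU$, $\tV$, $\tH$ of $\cU$, $\cV$, $\cH$ in $\Hom(\Gamma_{22},G)$.

That $\cV$ and $\cH$ are \emph{smooth components} means that $\tV$ and $\tH$ are cut out of $\tU$ by polynomial equations, that they are analytic manifolds (of dimension $11$ and $22$), and that their Zariski tangent spaces are their ordinary tangent spaces. That they are \emph{transverse} means that $\tV\cap\tH$ is the $G$-orbit of $\rho_0$, and that $T_{\rho_0}\tV$ and $T_{\rho_0}\tH$ span the Zariski tangent space of $\Hom(\Gamma_{22},G)$ and intersect in the tangent space of the orbit.

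We also recover the complements stated in \cite{RS} that $\tU\cong G^+\times\cU$ and that $H^1_{\mathrm{Ad}\,\rho_0}(\Gamma_{22},\mathfrak g)$ has dimension $13$, where $\mathfrak g$ is the Lie algebra of $G$.

\subsection{About the proof}

The only earlier proof we know is that of \cite{RS}, which builds on \cite{KS}. It first deduces a rigidity property of four-dimensional cusp groups from a case analysis in dimension three, one geometry at a time. It then isolates $\cV$ by computing, for every $t$, the kernel of the differential of a map $\R^{110}\to\R^{138}$; a separate cohomology computation does this job in the HP case. The ball $\cH$ comes from hyperbolic Dehn filling, and Mostow--Prasad rigidity is used to tell the two components apart.

We replace these steps by three observations. The generators of $\Gamma_{22}$ are attached to a cube: there is a \emph{letter} $X$ for each face, and there are a \emph{positive} generator $i^+$ and a \emph{negative} generator $i^-$ for each vertex.

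First, we record the image of $X$ and of $i^-$ by unit $(-1)$-eigenvectors $\ell_X$ and $n_i$, but the image of $i^+$ by its fixed hyperplane $H_i$. The relations involving $i^+$ then say only that $H_i$ contains seven of the vectors. This reads the same in the three geometries.

Second, suppose that $H_i\neq H_j$ for an edge $ij=X\cap Y$. Four of the vectors then lie in the 3-space $H_i\cap H_j$, and this forces a relation
$$n_i+n_j=\lambda(\ell_X+\ell_Y).$$
The sum of the four vectors $n_i$ of a face can be computed from either pair of opposite edges. Comparing the two results shows that \emph{the letters do not move}, up to conjugation, and the equations that remain are linear. This is the main new step. It finds the actual solutions, so no Jacobian is needed for the topology of $\cU$.

Third, in $\Hyp^3$ each triangle of the cuboctahedron is the common perpendicular of three quadrilaterals. The planes of the six quadrilaterals can therefore be moved freely, and $\dim\cH=6\cdot3-6$.

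Besides linear algebra and the inverse function theorem, we need only the fact that real algebraic sets are generically nonsingular.

\subsection{Ideas taken from earlier work}

The use of normal vectors as coordinates, and the plan of controlling the letters before the other generators, come from \cite{KS}. The description of a reflection by a vector and a linear form is Vinberg's \cite{Vin}. The alternative that a cusp either collapses or remains a cusp is due to \cite[Sections 3.3 and 5.5]{RS}, extending \cite[Lemma 5.3]{KS}; Lemma \ref{lem:edge} is a form of it that keeps track of the linear relation. The argument of Lemma \ref{lem:collapse} is that of \cite[Section 4.8]{RS}. The third observation is the familiar polar truncation of hyperideal vertices \cite{BB}, used for Coxeter polytopes for instance in \cite{CLM}. Linear relations among the faces of a cube also play a role in Seo's recent work \cite{Seo} on a different problem, that of convex projective Coxeter cubes. No result of these papers is assumed below.

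\subsection*{Organisation of the paper}

Section \ref{sec:refl} describes reflections in the three geometries. Section \ref{sec:group} writes down the equations of the representation variety and a slice for the conjugacy action. In Section \ref{sec:top} we solve the equations and obtain the topological part of Theorem \ref{thm:main}. Section \ref{sec:smooth} deals with the tangent spaces.

\section{Reflections in the three geometries}\label{sec:refl}

This section sets up a linear model common to the three geometries, and gives coordinates for their reflections.

\subsection{Hyperbolic, AdS and HP geometry}

Let $\kappa$ be $1$, $-1$ or $0$ in the hyperbolic, AdS or HP case, respectively. We equip $\R^5$, with basis $e_0,\dots,e_4$, with the form
$$\langle x,y\rangle=-x_0y_0+x_1y_1+x_2y_2+x_3y_3+\kappa\,x_4y_4,$$
and we put $\R^{1,3}=\{x_4=0\}$. A vector $u$ is a \emph{unit vector} if $\langle u,u\rangle=1$.

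If $\kappa=-1$, then $G\cong\mathrm O(2,3)$ is the group of all linear isometries of the form, and $G^+$ is its identity component. If $\kappa=1$, then $G$ consists of the linear isometries that preserve the sheet $\{\langle x,x\rangle=-1,\ x_0>0\}$. If $\kappa=0$, it consists of those that preserve this sheet and send $e_4$ to $\pm e_4$. In the last two cases $G^+=\{g\in G\mid\det g=1\}$. Always $\dim G=10$. We regard $\Isom(\Hyp^3)$ as a subgroup of $G$ that acts on $\R^{1,3}$ and fixes $e_4$.

Let $r=\mathrm{diag}(1,1,1,1,-1)$, and let $K$ be the group of elements of $G$ that restrict to $\pm\id$ on $\R^{1,3}$. Thus $K=\{\id,r\}$ if $\kappa\neq-1$, and $K=\{\pm\id,\pm r\}$ if $\kappa=-1$. In each case
\begin{equation}\label{eq:K}
G=G^+K,\qquad G^+\cap K=\{\id\}.
\end{equation}

\begin{remark}\label{rem:convention}
The group $G^+$ is introduced in \cite{RS} as the orientation-preserving subgroup, and is referred to as the identity component in \cite[Section 7.1]{RS}. In the AdS case the theorem requires the second reading. Indeed $-r\in\mathrm{SO}(2,3)$ conjugates $\rho_t$ to $\rho_{-t}$, so dividing by $\mathrm{SO}(2,3)$ would fold $\cV$ onto a half-line. We have $G/G^+\cong K$, and this is $\Z/2\Z$ once we discard, when $\kappa=-1$, the central element $-\id$, which acts trivially by conjugation.
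\end{remark}

\subsection{Two kinds of reflections}

A unit vector $u$ defines the reflection
$$r_u(x)=x-2\langle u,x\rangle u.$$
For $p\in\R^{1,3}$ with $1+\kappa\langle p,p\rangle>0$, put
$$\alpha_p(x)=x_4-\langle p,x\rangle,\qquad H_p=\ker\alpha_p,\qquad w_p=e_4-\kappa p.$$
Then $\langle w_p,\cdot\rangle=\kappa\alpha_p$ and $\alpha_p(w_p)=1+\kappa\langle p,p\rangle$. For all three values of $\kappa$, the orthogonal complement of $H_p$ is the line $\R w_p$. The reflection in $H_p$ is
$$s_p(x)=x-2\,\frac{\alpha_p(x)}{\alpha_p(w_p)}\,w_p.$$
Both $r_u$ and $s_p$ belong to $G$, and $s_0=r$.

\begin{lemma}\label{lem:coord}
Near $r_u$ (resp.\ $s_p$), the involutions of $G$ form an analytic submanifold, on which the unit vector $u$ (resp.\ the vector $p$) is a local coordinate. Its tangent space at $g$ is $\{\dot g\in T_gG\mid\dot gg+g\dot g=0\}$.
\end{lemma}

\begin{proof}
A nearby involution $g$ has a fixed hyperplane and a $(-1)$-eigenline. They are the images of $\id\pm g$, so they depend analytically on $g$, and they are orthogonal. Near $r_u$, the line is spanned by a unit vector $u'$ close to $u$. The hyperplane must then be $u'^\perp$, and $g=r_{u'}$. Near $s_p$, the hyperplane is a graph $H_{p'}$ over $\R^{1,3}$. The line must then be $\R w_{p'}$, and $g=s_{p'}$.

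Tangent vectors clearly satisfy $\dot gg+g\dot g=0$. Conversely, if $\dot g=\xi g$ satisfies this equation, with $\xi\in\mathfrak g$, then $g\xi=-\xi g$. Hence $\dot g=\frac12[\xi,g]$ is tangent to the conjugacy class of $g$.
\end{proof}

\begin{lemma}\label{lem:commute}
If $\langle u,u'\rangle=0$, then $r_u$ and $r_{u'}$ commute. If $\alpha_p(u)=0$, then $r_u$ and $s_p$ commute. Near such a pair, the scalar equation is equivalent to commutation, and the linearisations of the two conditions are equivalent as well.
\end{lemma}

\begin{proof}
Write $u^\flat=\langle u,\cdot\rangle$. Expanding the products gives
\begin{align*}
r_ur_{u'}-r_{u'}r_u&=4\langle u,u'\rangle\,\big(u\otimes u'^\flat-u'\otimes u^\flat\big),\\
r_us_p-s_pr_u&=4\,\frac{\alpha_p(u)}{\alpha_p(w_p)}\,\big(\kappa\,u\otimes\alpha_p-w_p\otimes u^\flat\big).
\end{align*}
At a pair as in the statement, $u$ is not proportional to $u'$ (resp.\ $w_p$). So the matrix in brackets is non-zero there and nearby.
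\end{proof}

\section{The representation variety of $\Gamma_{22}$}\label{sec:group}

In this section we translate the relations of $\Gamma_{22}$ into equations on vectors, and we remove the action of $G^+$.

\subsection{The group and the cube}

We denote vertices of the cube $[-1,1]^3$ by $i,j,k,l$ and faces by $X,Y,Z$. The face opposite to $X$ is $X'$, and $c_X\in\R^3$ is the centre of $X$. The faces with centres $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ are called $A$, $B$, $C$. We write $i\simeq j$ when $i$ and $j$ are equal or adjacent. Let $\sigma_i=\pm1$ be the product of the three coordinates of $i$, so that adjacent vertices have opposite signs.

\begin{defi}[The group $\Gamma_{22}$]
The group $\Gamma_{22}$ is generated by $22$ involutions $i^+$, $i^-$ and $X$, subject to the following relations: $X$ commutes with $i^+$ and $i^-$ if $i\in X$, and $i^+$ commutes with $j^-$ if $i\simeq j$.
\end{defi}

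These are the $80$ commutation relations of \cite[Section 4.1]{RS}. Consider the unit vectors
$$v_i=(\sqrt2,\,i),\qquad v_X=(1,\,\sqrt2\,c_X)$$
of $\R^{1,3}$. They are the normals to the eight triangles and the six quadrilaterals of the ideal right-angled cuboctahedron, and $\Gco$ is the right-angled Coxeter group on the generators $i^-$ and $X$. If $ij$ is the common edge of the faces $X$ and $Y$, then
\begin{equation}\label{eq:v}
\begin{gathered}
\langle v_i,v_X\rangle=0,\qquad\langle v_i,v_j\rangle=\langle v_X,v_Y\rangle=-1,\qquad\langle v_X,v_{X'}\rangle=-3,\\
v_i+v_j=\sqrt2\,(v_X+v_Y).
\end{gathered}
\end{equation}
We will use two kinds of bases of $\R^{1,3}$:
\begin{itemize}
\item[(B1)] $v_X,v_Y,v_Z,v_i$, where $X,Y,Z$ are the faces containing $i$;
\item[(B2)] $v_j,v_k,v_l,v_X$, where $j,k,l$ are three vertices of $X$.
\end{itemize}
In both cases the first three vectors are independent, being non-collinear points of an affine hyperplane $x_0=\mathrm{const}\neq0$, and the fourth is a unit vector orthogonal to them.

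\subsection{The equations and the curve}

We consider assignments
$$X\mapsto r_{\ell_X},\qquad i^-\mapsto r_{n_i},\qquad i^+\mapsto s_{p_i},$$
where $\ell_X$ and $n_i$ are unit vectors, and we abbreviate $H_i=H_{p_i}$. By Lemma \ref{lem:commute}, such an assignment is a representation if
\begin{gather}
\langle n_i,\ell_X\rangle=0\quad\text{for }i\in X,\tag{E1}\label{E1}\\
\ell_X\in H_i\quad\text{for }i\in X,\qquad n_j\in H_i\quad\text{for }i\simeq j.\tag{E2}\label{E2}
\end{gather}

\begin{defi}[The path $\rho_t$]\label{def:rho}
For $t\in I=\{t\in\R\mid1+\kappa t^2>0\}$, the representation $\rho_t$ is given by
$$\ell_X=v_X,\qquad n_i=\frac{v_i+\sigma_it\,e_4}{\sqrt{1+\kappa t^2}},\qquad p_i=\sigma_it\,v_i.$$
\end{defi}

These vectors satisfy \eqref{E1} and \eqref{E2} by \eqref{eq:v}. By Lemmas \ref{lem:coord} and \ref{lem:commute}, the representations close to $\rho_t$ correspond exactly to the nearby solutions of \eqref{E1} and \eqref{E2}. We use these coordinates from now on.

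\begin{remark}
Since $w_{p_i}=e_4-\kappa\sigma_itv_i$, our $\rho_t$ is the representation of \cite[Section 4.2]{RS} with parameter $t$ if $\kappa=-1$, and with parameter $-t$ if $\kappa=1$. If $\kappa=0$, the identification $G_{\HP^4}\cong\mathrm O(1,3)\ltimes\R^{1,3}$ used there sends $s_p$ to $(-\id,-2p)$ and $r_{v+he_4}$ to $(r_v,-2hv)$. So our $\rho_t$ is the representation of \cite[Section 6.2]{RS} with $\lambda=-2t$.
\end{remark}

\begin{lemma}\label{lem:letters}
A representation close to $\rho_t$ with $\ell_X=v_X$ for all $X$ equals $\rho_{t'}$ for some $t'$. Likewise, a solution of the linearised equations at $\rho_t$ with $\dot\ell_X=0$ for all $X$ is tangent to the path.
\end{lemma}

\begin{proof}
When $\ell_X=v_X$, the equations that involve a letter are linear in $n_i$ and $p_i$. By (B1) they say that $n_i\in\Span(v_i,e_4)$ and $p_i\in\R v_i$. We can thus use coordinates $a_i,b_i$ defined by
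$$n_i=(v_i+a_ie_4)/\sqrt{1+\kappa a_i^2},\qquad p_i=b_iv_i.$$
Up to non-vanishing factors, the remaining equations $n_j\in H_i$ are $a_i=b_i$, and $a_j=-b_i$ for $j$ adjacent to $i$. Their solutions form the line $a_i=b_i=\sigma_it'$. Both systems are linear, so the same computation solves the linearised equations.
\end{proof}

\subsection{A slice for the conjugacy action}

Let $\ell=(\ell_X)$ be a sextuple of unit vectors close to $v=(v_X)$. The Gram--Schmidt process applied to
\begin{equation}\label{eq:four}
\ell_A+\ell_{A'},\quad\ell_A,\quad\ell_B,\quad\ell_C
\end{equation}
gives an orthonormal frame $f_0,\dots,f_3$, which is $e_0,\dots,e_3$ when $\ell=v$. A unique $g_\ell\in G^+$ close to the identity sends $e_0,\dots,e_3$ to $f_0,\dots,f_3$: it fixes $e_4$ if $\kappa=0$, and sends $e_4$ to a normal vector of the frame otherwise. We call $\ell$ \emph{normalised} if $g_\ell=\id$. The products $\langle\ell_X,f_m\rangle$ depend only on the Gram matrix of $\ell$, so
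\begin{equation}\label{eq:gram}
\text{a normalised sextuple contained in $\R^{1,3}$ is determined by its Gram matrix.}
\end{equation}

The map $\ell\mapsto g_\ell$ is analytic and satisfies $g_{h\ell}=hg_\ell$ for $h$ near the identity, so it is a submersion. The normalised sextuples therefore form a manifold, in which we fix a small open neighbourhood $N$ of $v$. The same reasoning in $\R^{1,3}$, with the group $\Isom(\Hyp^3)$, shows that $N_0=N\cap(\R^{1,3})^6$ is a manifold of dimension $6\cdot3-6=12$.

\begin{defi}[The slice $\Sigma$]
We let $\Sigma\subset\Hom(\Gamma_{22},G)$ be the set of representations $\rho$ for which there is $\ell\in N$ with $\rho(X)=r_{\ell_X}$ for all $X$. We define $\Sigma_0\subset\Hom(\Gco,\Isom(\Hyp^3))$ in the same way from $N_0$.
\end{defi}

\begin{lemma}\label{lem:slice}
Conjugation $G^+\times\Sigma\to\Hom(\Gamma_{22},G)$ is a homeomorphism onto an open subset, and is the restriction of an analytic diffeomorphism between manifolds. The same holds for $\Isom(\Hyp^3)\times\Sigma_0\to\Hom(\Gco,\Isom(\Hyp^3))$.
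\end{lemma}

\begin{proof}
Let $\mathcal R$ be the manifold of reflections $r_u$, which is open among the involutions of $G$. Consider the map $G^+\times N\to\mathcal R^6$ sending $(g,\ell)$ to $(r_{g\ell_X})$. Near $\{\id\}\times N$ it has the local inverse $\ell\mapsto(g_\ell,g_\ell^{-1}\ell)$, so by equivariance it is a local diffeomorphism everywhere.

To see that it is injective, suppose that $g\ell_X=\pm\ell^*_X$ for all $X$, with $g\in G^+$ and $\ell,\ell^*\in N$. In both sextuples the products of distinct vectors are negative, by \eqref{eq:v} and continuity, so the six signs agree. Hence $g$ sends the frame of $\ell$ to plus or minus the frame of $\ell^*$. This means that $g\in K$, and $g=\id$ by \eqref{eq:K}.

Conjugation is therefore an open analytic embedding $G^+\times(N\times G^{16})\to\mathcal R^6\times G^{16}$, and we restrict it to representations. The proof for $\Gco$ is identical, since $-\id\notin\Isom(\Hyp^3)$.
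\end{proof}

We thus identify $\Sigma$ with an open subset of $X(\Gamma_{22},G)$, and $\Sigma_0$ with an open subset of $\Hom(\Gco,\Isom(\Hyp^3))/\Isom(\Hyp^3)$. Note that $\rho_t\in\Sigma$ for every $t\in I$.

\section{The character variety of $\Gamma_{22}$}\label{sec:top}

We now solve \eqref{E1} and \eqref{E2} near the path, and deduce the topological part of Theorem \ref{thm:main}.

\subsection{Edges and faces}

Fix $t\in I$. In the next three lemmas, $\rho$ is a point of $\Sigma$ sufficiently close to $\rho_t$.

\begin{defi}[Collapsed edges, horizontal representations]
An edge $ij$ of the cube is \emph{collapsed} for $\rho$ if $H_i=H_j$. A representation is \emph{horizontal} if it sends every positive generator to $r$.
\end{defi}

\begin{lemma}\label{lem:edge}
If the edge $ij=X\cap Y$ is not collapsed, then
$$\langle\ell_X,\ell_Y\rangle=-1\qquad\text{and}\qquad n_i+n_j=\lambda(\ell_X+\ell_Y)\quad\text{for some }\lambda>0.$$
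\end{lemma}

\begin{proof}
By \eqref{E2}, the 3-dimensional space $H_i\cap H_j$ contains $n_i$, $\ell_X$, $\ell_Y$ and $n_j$. The first three are independent: at $\rho_t$ this follows from (B1) by projecting to $\R^{1,3}$, and independence is an open condition. Hence
$$n_j=a\,n_i+\lambda\,\ell_X+\mu\,\ell_Y.$$
By \eqref{eq:v}, such a relation holds at $\rho_t$ with $a=-1$ and $\lambda=\mu>0$. By continuity, $a<0$ and $\lambda,\mu>0$ at $\rho$.

Put $\gamma=\langle\ell_X,\ell_Y\rangle$. Pairing the relation with $\ell_X$ and $\ell_Y$, and using \eqref{E1}, we get
$$\lambda+\mu\gamma=0=\lambda\gamma+\mu.$$
The sum of these equations is $(\lambda+\mu)(1+\gamma)=0$. So $\gamma=-1$, and then $\lambda=\mu$. The vector $\ell_X+\ell_Y$ is now isotropic and orthogonal to $n_i$. Therefore $1=\langle n_j,n_j\rangle=a^2$, and $a=-1$.
\end{proof}

\begin{lemma}\label{lem:face}
If no edge is collapsed, then $\rho=\rho_{t'}$ for some $t'\in I$.
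\end{lemma}

\begin{proof}
Let $X$ be a face, and let $Y,Y',Z,Z'$ be the adjacent faces. We compute $\sum_{i\in X}n_i$ by Lemma \ref{lem:edge}, first from the edges $X\cap Y$ and $X\cap Y'$, and then from the other two. This gives
\begin{equation}\label{eq:face}
\lambda(\ell_X+\ell_Y)+\lambda'(\ell_X+\ell_{Y'})=\mu(\ell_X+\ell_Z)+\mu'(\ell_X+\ell_{Z'})
\end{equation}
with positive coefficients.

The vectors of any two adjacent faces have product $-1$. So $\ell_Y-\ell_{Y'}$ is orthogonal to the vectors of the four other faces, while its products with $\ell_Y$ and $\ell_{Y'}$ are the opposite non-zero numbers $\pm(1-\langle\ell_Y,\ell_{Y'}\rangle)$. Pairing \eqref{eq:face} with $\ell_Y-\ell_{Y'}$ thus gives $\lambda=\lambda'$. In the same way, $\ell_Z-\ell_{Z'}$ gives $\mu=\mu'$, and $\ell_X-\ell_{X'}$ gives $\lambda+\lambda'=\mu+\mu'$. The four coefficients are equal, and \eqref{eq:face} becomes
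\begin{equation}\label{eq:sum}
\ell_Y+\ell_{Y'}=\ell_Z+\ell_{Z'}.
\end{equation}

As $X$ was arbitrary, \eqref{eq:sum} holds for any two pairs of opposite faces. So all six vectors lie in the span of \eqref{eq:four}, which is $\R^{1,3}$ because $\ell$ is normalised. Pairing \eqref{eq:sum} with $\ell_Y$ gives $\langle\ell_Y,\ell_{Y'}\rangle=-3$, so $\ell$ and $v$ have the same Gram matrix. By \eqref{eq:gram} we have $\ell=v$, and Lemma \ref{lem:letters} applies.
\end{proof}

\begin{lemma}\label{lem:collapse}
If some edge is collapsed, then $\rho$ is horizontal.
\end{lemma}

\begin{proof}
Let $ij$ be collapsed and let $jk$ be another edge at $j$. The two edges lie in a face $X$, with vertices $i,j,k,l$ in cyclic order. By \eqref{E2} and (B2), the vectors $n_j,n_k,n_l,\ell_X$ form a basis of $H_k$. They all lie in $H_i=H_j$, since $n_l\in H_i$ and $n_j,n_k,\ell_X\in H_j$. Hence $jk$ is collapsed too.

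By connectedness, all the hyperplanes $H_i$ coincide. This common hyperplane contains every $\ell_X$, so it is $\R^{1,3}$. Thus $p_i=0$ for all $i$.
\end{proof}

\subsection{The topology of $\cU$}

\begin{theorem}\label{thm:top}
There are analytic manifolds $\cV,\cH\subset\Sigma$ for which the assertions of Theorem \ref{thm:main} other than smoothness and transversality hold. The set $\cU=\cV\cup\cH$ is homeomorphic to $(\R^{12}\times\{0\})\cup(\{0\}\times\R)$, and conjugation is a homeomorphism $G^+\times\cU\to\tU$.
\end{theorem}

\begin{proof}
We construct the two pieces, and then show that their union is open.

\step{1} Let $\cV=\{\rho_t\mid t\in I\}$. For a fixed vertex $i$, the function $\tau=\sigma_i\langle p_i,v_i\rangle$ takes the value $t$ at $\rho_t$. So $\cV$ is an embedded analytic curve, and $\rho_0$ is its only horizontal point.

\step{2} For a horizontal representation near $\rho_0$, equation \eqref{E2} says that all the vectors $\ell_X$ and $n_i$ lie in $\R^{1,3}$. Conversely, since $r$ commutes with $\Isom(\Hyp^3)$, every representation $\Gco\to\Isom(\Hyp^3)$ extends to a horizontal one. Restriction to $\Gco$ therefore identifies the horizontal points of $\Sigma$ near $\rho_0$ with a neighbourhood of the complete structure in $\Sigma_0$.

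By (B1), for every $\ell\in N_0$ near $v$ and every vertex $i$, equation \eqref{E1} has exactly one unit solution $n_i\in\R^{1,3}$ near $v_i$, and it depends analytically on $\ell$. No other equation remains. So the horizontal points of $\Sigma$ near $\rho_0$ form an analytic graph over a neighbourhood of $v$ in the 12-manifold $N_0$. We let $\cH$ be the part of this graph over a small open ball $D$ around $v$. By Step 1, $\cV\cap\cH=\{\rho_0\}$.

\step{3} By Lemmas \ref{lem:face} and \ref{lem:collapse}, each $\rho_t$ has an open neighbourhood $W_t\subset\Sigma$ whose points are horizontal or lie in $\cV$. The horizontal points form a closed subset $F$ of $\Sigma$, so for $t\neq0$ we may assume that $W_t\cap F=\emptyset$. We take $D$ so small that $\cH\subset W_0$, and we remove from $W_0$ the closed set $F\smallsetminus\cH$. Then
$$\cV\cup\cH=\bigcup_{t\in I}W_t$$
is open. The map $(\ell,\tau)$ is a homeomorphism from this set onto $(D\times\{0\})\cup(\{v\}\times I)$, and the product structure of $\tU$ is given by Lemma \ref{lem:slice}.

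\step{4} By \eqref{eq:K}, the action of $G/G^+$ is generated by conjugation by $r$. This sends $r_u$ to $r_{r(u)}$ and $s_p$ to $s_{-p}$. So it fixes each point of $\cH$ and sends $\rho_t$ to $\rho_{-t}$.
\end{proof}

\begin{remark}
For $\kappa\neq0$ the set $\cU$ is also open in the space of closed orbits, by the properness argument of \cite[Section 4.4]{RS}. Indeed, suppose that $\eta_m\to\eta$ in $\Sigma$ and that $g_m\eta_mg_m^{-1}$ converges, with $g_m\in G^+$. The vectors $g_m\ell_X(\eta_m)$ are bounded, because their reflections are. Hence $g_me_0,\dots,g_me_3$ are bounded, and so is $g_me_4$, which is their cross product up to sign. Thus a subsequence of $g_m$ converges. It follows that the orbit of $\eta$ is closed, and that $[\eta]$ is separated from every other point of $X(\Gamma_{22},G)$.
\end{remark}

\section{Smoothness and transversality}\label{sec:smooth}

By Lemma \ref{lem:slice} and Theorem \ref{thm:top}, the sets $\tV\cong G^+\times\cV$ and $\tH\cong G^+\times\cH$ are analytic manifolds of dimension $11$ and $22$. Their intersection is the $G^+$-orbit of $\rho_0$, which is also its $G$-orbit because $K$ centralises $\rho_0$. In this section we prove the remaining, algebraic, assertions.

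\subsection{Zariski tangent spaces}

The \emph{Zariski tangent space} $\TZ_xS$ of a subset $S$ of a real vector space is the common kernel of the differentials at $x$ of the polynomials that vanish on $S$. If $S$ is a submanifold, it contains $T_xS$.

We regard $\Hom(\Gamma_{22},G)$ as a set of $22$-tuples of matrices. The Zariski tangent space at $\rho$ of any of its subsets lies in the space $Z_\rho$ of solutions of the linearised relations, that is, in Weil's space of cocycles $Z^1_{\mathrm{Ad}\,\rho}(\Gamma_{22},\mathfrak g)$ \cite{Wei}. For $\rho\in\cU$, Lemmas \ref{lem:coord} and \ref{lem:commute} identify $Z_\rho$ with the space of solutions $(\dot\ell_X,\dot n_i,\dot p_i)$ of the linearisation of \eqref{E1} and \eqref{E2}, where $\dot\ell_X\perp\ell_X$ and $\dot n_i\perp n_i$.

We will use the following standard fact \cite[Sections 2.8 and 3.3]{BCR}. A semialgebraic set of dimension $d$ has Zariski closure of dimension $d$, and outside an algebraic subset of smaller dimension the Zariski tangent spaces of this closure have dimension $d$. Apply this to an orbit $O$ of $G^+$ acting by conjugation on tuples of matrices. We get
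\begin{equation}\label{eq:orbit}
\dim\TZ_xO=\dim O\leq10
\end{equation}
at some point $x\in O$, and hence at every point by homogeneity.

\subsection{End of the proof}

Together with Theorem \ref{thm:top}, the next statement gives Theorem \ref{thm:main}.

\begin{theorem}\label{thm:smooth}
The sets $\cV$ and $\cH$ are smooth transverse components, in the sense of Section \ref{sec:statement}. Moreover $\TZ_{\rho_0}\Hom(\Gamma_{22},G)=Z_{\rho_0}$ has dimension $23$, so that $H^1_{\mathrm{Ad}\,\rho_0}(\Gamma_{22},\mathfrak g)$ has dimension $13$.
\end{theorem}

\begin{proof}
Everything is invariant under $G^+$, so we may work at points of $\cU\subset\Sigma$.

\step{1} The set $\tH$ is cut out of $\tU$ by the equations $\rho(i^+)=\rho(j^+)$, since these fail at $\rho_t$ for $t\neq0$. The set $\tV$ is cut out by the equations $\mathrm{tr}\,\rho(XY)=\mathrm{tr}\,\rho_0(XY)$, for all pairs of letters. Indeed $\mathrm{tr}\,\rho(XY)=1+4\langle\ell_X,\ell_Y\rangle^2$, and $\langle\ell_X,\ell_Y\rangle<0$ for $X\neq Y$. So by \eqref{eq:gram} the only solution in $\cH$ is $\rho_0$.

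\step{2} Restriction to the six letters maps $\tV$ onto a single orbit $O$. It therefore induces a linear map from $\TZ_{\rho_t}\tV$ to a Zariski tangent space of $O$. The image has dimension at most $10$ by \eqref{eq:orbit}, and the kernel has dimension at most $1$ by Lemma \ref{lem:letters}. Hence $\TZ_{\rho_t}\tV=T_{\rho_t}\tV$ for every $t\in I$.

\step{3} Let $\rho\in\cH$. Given an element of $Z_\rho$, let $h_X$ and $h_i$ be the last coordinates of $\dot\ell_X$ and $\dot n_i$, and call \emph{horizontal parts} the components of these vectors in $\R^{1,3}$. Since $\ell_X,n_i\in\R^{1,3}$, the conditions $\dot\ell_X\perp\ell_X$, $\dot n_i\perp n_i$ and the linearisation of \eqref{E1} involve only the horizontal parts. The horizontal parts of the $\dot\ell_X$ depend on $6\cdot3=18$ parameters, and by (B1) they determine those of the $\dot n_i$. Since $p_i=0$, the linearisation of \eqref{E2} is
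\begin{equation}\label{eq:lin}
h_X=\langle\dot p_i,\ell_X\rangle\quad\text{for }i\in X,\qquad h_j=\langle\dot p_i,n_j\rangle\quad\text{for }i\simeq j.
\end{equation}
An element of $Z_\rho$ is therefore determined by the $18$ parameters and the vectors $\dot p_i\in\R^{1,3}$.

On $\TZ_\rho\tH$ all the $\dot p_i$ are equal, by the equations of Step 1. So this space has dimension at most $18+4=22$, and it equals $T_\rho\tH$.

\step{4} Now let $\rho=\rho_0$, and fix an edge $ij=X\cap Y$. We claim that $\dot p_i$ and $\dot p_j$ determine a solution of \eqref{eq:lin}. Suppose that both vanish, and let $i,j,k,l$ be the vertices of $X$ in cyclic order. Then $h_j=h_k=h_l=h_X=0$. So $\dot p_k$ is orthogonal to the basis (B2), and vanishes. As in Lemma \ref{lem:collapse}, this propagates from edge to edge over the whole cube, which proves the claim.

Moreover, by \eqref{eq:lin} the difference $\dot p_i-\dot p_j$ is orthogonal to $v_i$, $v_X$ and $v_Y$, so it lies in a fixed line. Therefore
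$$\dim Z_{\rho_0}\leq18+4+1=23.$$

The velocity of $\rho_t$ at $t=0$ has $\dot p_i=\sigma_iv_i$. These vectors are not all equal, so the velocity does not belong to the 22-dimensional space $T_{\rho_0}\tH$. Hence the inclusions
$$T_{\rho_0}\tV+T_{\rho_0}\tH\ \subset\ \TZ_{\rho_0}\Hom(\Gamma_{22},G)\ \subset\ Z_{\rho_0}$$
are equalities between spaces of dimension $23$. Finally, $T_{\rho_0}\tV\cap T_{\rho_0}\tH$ has dimension $11+22-23=10$. It contains the tangent space of the orbit of $\rho_0$, that is, the space of coboundaries, which has dimension $10$ by Lemma \ref{lem:slice}. So the two coincide, and the first cohomology group has dimension $23-10=13$.
\end{proof}

\begin{thebibliography}{BCR98}

\bibitem[BB02]{BB}
Xiliang Bao and Francis Bonahon.
\newblock Hyperideal polyhedra in hyperbolic 3-space.
\newblock {\em Bull. Soc. Math. France}, 130(3):457--491, 2002.

\bibitem[BCR98]{BCR}
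Jacek Bochnak, Michel Coste, and Marie-Fran\c{c}oise Roy.
\newblock {\em Real algebraic geometry}, volume~36 of {\em Ergebnisse der Mathematik und ihrer Grenzgebiete (3)}.
\newblock Springer, Berlin, 1998.

\bibitem[CLM21]{CLM}
Suhyoung Choi, Gye-Seon Lee, and Ludovic Marquis.
\newblock Deformation spaces of Coxeter truncation polytopes.
\newblock \texttt{arXiv:2108.11689}, 2021.

\bibitem[Dan13]{Dan}
Jeffrey Danciger.
\newblock A geometric transition from hyperbolic to anti-de Sitter geometry.
\newblock {\em Geom. Topol.}, 17(5):3077--3134, 2013.

\bibitem[KS10]{KS}
Steven~P. Kerckhoff and Peter~A. Storm.
\newblock From the hyperbolic 24-cell to the cuboctahedron.
\newblock {\em Geom. Topol.}, 14(3):1383--1477, 2010.

\bibitem[MR18]{MR}
Bruno Martelli and Stefano Riolo.
\newblock Hyperbolic Dehn filling in dimension four.
\newblock {\em Geom. Topol.}, 22(3):1647--1716, 2018.

\bibitem[RS19]{RSa}
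Stefano Riolo and Andrea Seppi.
\newblock Geometric transition from hyperbolic to anti-de Sitter structures in dimension four.
\newblock \texttt{arXiv:1908.05112}, 2019. Published in {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.}

\bibitem[RS22]{RS}
Stefano Riolo and Andrea Seppi.
\newblock Character varieties of a transitioning Coxeter 4-orbifold.
\newblock {\em Groups Geom. Dyn.}, 16:779--842, 2022. \texttt{arXiv:2006.15847}.

\bibitem[Seo26]{Seo}
Yongho Seo.
\newblock Projective deformation spaces of Coxeter cubes.
\newblock \texttt{arXiv:2612.00069}, 2026.

\bibitem[Thu79]{Thu}
William~P. Thurston.
\newblock {\em The geometry and topology of three-manifolds}.
\newblock Lecture notes, Princeton University, 1979.

\bibitem[Vin71]{Vin}
\`Ernest~B. Vinberg.
\newblock Discrete linear groups generated by reflections.
\newblock {\em Math. USSR-Izv.}, 5(5):1083--1119, 1971.

\bibitem[Wei64]{Wei}
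Andr\'e Weil.
\newblock Remarks on the cohomology of groups.
\newblock {\em Ann. of Math. (2)}, 80:149--157, 1964.

\end{thebibliography}

\end{document}
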